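\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\covol}{covol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Riemann Localization for Spherical Fourier Sums]{Riemann Localization for Spherical Fourier Sums in Dimension at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\ge5$ and every $1\le p<\infty$ we show that the critical smoothness for Riemann localization of spherical Fourier sums in the $L^p$-Sobolev spaces on the $d$-torus is $\max(\frac{d-1}2,\frac dp-2)$. This follows from sharp $L^r$-bounds for the Dirichlet kernel away from the origin, which we prove by the Circle Method together with a moment bound on the space of lattices.
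\end{abstract}
\maketitle

\section{Introduction and statement of results}
In the 1960s Il'in (see \cite{Il}) studied how much smoothness is needed to extend Riemann's localization principle to several variables. On $\T^d:=\R^d/\Z^d$ the spherical partial sums of a Fourier series are $f*D_R$, where
\[
D_R(x):=\sum_{m\in\Z^d,\ |m|\le R}e(m\cdot x),\qquad e(u):=e^{2\pi iu}.
\]
For $1\le p<\infty$ and $\alpha\ge0$ let $L_p^\alpha(\T^d)$ be the \textit{Sobolev (or Liouville) space} of all $f=(1-\Delta)^{-\alpha/2}g$ with $g\in L^p$, normed by $\|f\|_{p,\alpha}:=\|g\|_p$. We say that \textit{localization holds} in this space if $f*D_R\to0$ locally uniformly on every open set on which $f\in L_p^\alpha$ vanishes.

For $p\ge2$ the work of Il'in and Alimov gives the exact condition $\alpha\ge\frac{d-1}2$. For Fourier integrals the same condition suffices for $p<2$, since their kernel is $O(R^{(d-1)/2})$ away from the origin. Series behave differently, as Bochner \cite{Bo} already found for Riesz means (see also \cite{St}). For $p<2$ the spectral theory of elliptic operators \cite{Ho} yields the sufficient condition $\alpha>\frac{d-1}p$. We refer to \cite{AAP} for a survey of these results.

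For $d\ge5$ the lattice point methods of Walfisz, Landau, and Nov\'ak \cite{No} give $D_R(x)=O(R^{d-2})$ away from the origin. This order is attained at rational points, which causes the divergence phenomenon studied by Kuratsubo and Nakai \cite{KN}. Interpolation with the case $p=2$ improves the sufficient condition to
\begin{equation}\label{old}
\alpha\ge\frac{d-1}2+(d-3)\Big(\frac1p-\frac12\Big).
\end{equation}
The almost everywhere version of the localization problem in $L^p$ was settled by Bastys and Ashurov (see \cite{As}). For localization in Riemann's sense, as far as we know, the critical smoothness in the range $1<p<2$ has remained undetermined.

We determine it in all dimensions $d\ge5$. Set
\[
\alpha_p:=\max\Big(\frac{d-1}2,\ \frac dp-2\Big),\qquad p_0:=\frac{2d}{d+3},\qquad r_0:=\frac{2d}{d-3}.
\]

\begin{theorem}\label{main}
Let $d\ge5$ and $1\le p<\infty$. Localization holds in $L_p^\alpha(\T^d)$ if $\alpha>\alpha_p$, and also if $\alpha=\alpha_p$ and $p\ne p_0$. If $0\le\alpha<\alpha_p$, then some $f\in L_p^\alpha(\T^d)$ vanishes near $0$ and has $\sup_R|f*D_R(0)|=\infty$.
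\end{theorem}

\begin{remarks}
(1) The single pair $(p,\alpha)=(p_0,\frac{d-1}2)$ is left undecided.

(2) Theorem \ref{main} improves \eqref{old} for every $1<p<2$. For $d=5$ and $p=\frac54$ the two earlier thresholds are $\frac{16}5$ and $\frac{13}5$, whereas $\alpha_p=2$.
\end{remarks}

Theorem \ref{main} is a consequence of the following kernel estimate. Let $\|x\|$ be the distance from $x$ to the integer lattice, and let $\Omega_\delta:=\{x\in\T^d:\|x\|\ge\delta\}$.

\begin{theorem}\label{kernel}
Let $d\ge5$ and $\delta,\e>0$. For all $R\ge1$ we have
\[
\|D_R\|_{L^r(\Omega_\delta)}\ll_{d,r,\delta,\e}
\begin{cases}
R^{\frac{d-1}2}&\text{if }1\le r<r_0,\\
R^{\frac{d-1}2+\e}&\text{if }r=r_0,\\
R^{d-2-\frac dr}&\text{if }r_0<r\le\infty.
\end{cases}
\]
There is no nonempty open set $U$ with $\|D_R\|_{L^r(U)}=o\big(R^{\frac{d-1}2}+R^{d-2-\frac dr}\big)$.
\end{theorem}

The new part is the upper bound. The lower bound uses classical arguments. The exponent $r_0$ also occurs for the lattice point discrepancy of translated balls, where Colzani, Gariboldi, and Gigante \cite{CGG} found an obstruction for $r>r_0$ and proved upper bounds, in quadratic mean over the radius, for $r<\frac{2d-4}{d-3}$.

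The Circle Method expresses $D_R$ through a product of $d$ theta functions. Its fourth moment therefore involves the $d$-th power of one ternary theta series with four real parameters. We control this series by a result on lattices. Let $V:=\{y\in\R^4:\sum y_j=0\}$. For $t\in\R^4$ let $T_t$ be the symmetric operator on $V$ that sends $y$ to the orthogonal projection of $(t_jy_j)_j$. On $V\times V$ put
\[
u_t(y,h):=(y,h+T_ty),\qquad a_\rho(y,h):=(\rho^{-1}y,\rho h).
\]
For a lattice $\Lambda$ let $\hgt_i(\Lambda)$ be the reciprocal of the least covolume of a sublattice of rank $i$, with $\hgt_0:=1$, and let $\hgt:=\max_i\hgt_i$.

\begin{theorem}\label{moment}
For $\e>0$, $\rho\ge1$, and every lattice $\Lambda\subset V\times V$ of covolume one,
\[
\int_{[0,1]^4}\hgt(a_\rho u_t\Lambda)^{8/3}\,dt\ll_\e\rho^\e\hgt(\Lambda)^{8/3}.
\]
\end{theorem}

Its proof uses the systems of integral inequalities of Eskin, Margulis, and Mozes \cite[Section 5]{EMM}. The idea of bounding integrals of theta series by such moments is due to G\"otze and Margulis (see \cite{Go,BGHM}).

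In Section \ref{sec2} we dissect $D_R$ and bound the pieces in $L^2$ and $L^\infty$. Section \ref{sec3} contains the proof of Theorem \ref{moment}, which is applied to the ternary theta series in Section \ref{sec4}. Theorems \ref{kernel} and \ref{main} are proved in Section \ref{sec5}, and Section \ref{sec6} lists what remains open. Throughout, $d\ge5$, and implied constants may depend on $d$, $\delta$, $\e$, and the fixed exponents.

\section{Theta Transformations and the Farey Dissection}\label{sec2}

\subsection{An integral representation}
Since $D_R$ depends only on $\lfloor R^2\rfloor$, we may assume for the upper bounds that $R\ge10$ and $R^2\in\frac12+\Z$. For $t\in\R$ write $Z:=t+iR^{-2}$ and
\[
\theta_t(u):=\sum_{n\in\Z}e^{\pi iZn^2}e(nu),\qquad
\Pi_t(x):=\prod_{j=1}^d\theta_t(x_j),\qquad
w(t):=\frac{ie^{-\pi iR^2Z}}{4\sin(\pi Z/2)}.
\]
We have $w(t)=\frac12\sum_{n\in\Z,\,n<R^2}e^{-\pi iZn}$, and $t\mapsto-t$ conjugates both $w$ and $\theta_t$. By orthogonality,
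\[
D_R(x)=\int_{-1}^1\Pi_t(x)w(t)\,dt=2\operatorname{Re}\int_0^1\Pi_t(x)w(t)\,dt.
\]
For $\tau\in\{1,\frac12,\frac14,\dots\}$ put
\[
I:=(\tau/2,\tau],\qquad S:=\tau^{-1},\qquad K:=R\tau,\qquad F_K(x):=\int_I\Pi_t(x)w(t)\,dt.
\]
Thus $R=SK$, and $|w|\ll S$ on $I$. The inversion formula for theta functions gives $F_K(x)=\sum_{k\in\Z^d}\Psi_K(x+k)$, where
\[
\Psi_K(z):=\int_I(Z/i)^{-d/2}e^{-\pi i|z|^2/Z}w(t)\,dt.
\]

\begin{lemma}\label{psi}
If $\tau\ge8R^{-2}$, then $\Psi_K(z)\ll S^{\frac{d-1}2}K^{-1}e^{-|z|^2/K^2}$.
\end{lemma}
\begin{proof}
The integrand is $e^{-\pi i\phi(t)}$, with $\phi(t):=R^2t+|z|^2\operatorname{Re}Z^{-1}$, times an amplitude whose supremum and total variation are $O(S^{d/2+1}e^{-|z|^2/K^2})$. Here $\phi''=2|z|^2\operatorname{Re}Z^{-3}\asymp|z|^2S^3$. For $|z|>K/4$ van der Corput's second derivative test gains a factor $K^{-1}S^{-3/2}$. For $|z|\le K/4$ we have $\phi'\ge R^2/2$, and the first derivative test gains $R^{-2}\le K^{-1}S^{-3/2}$.
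\end{proof}

Let $x\in\Omega_\delta$. For $0\le t\le8R^{-2}$ the inversion formula shows that $\Pi_t(x)$ is exponentially small in $R$. By Lemma \ref{psi} the remaining pieces with $K<4$ are $O(R^{(d-1)/2}K^{-(d+1)/2}e^{-\delta^2/(2K^2)})$. Summing over these dyadic $K$ gives
\begin{equation}\label{split}
D_R=2\operatorname{Re}\sum_{4\le K\le R}F_K+O\big(R^{\frac{d-1}2}\big)\qquad\text{on }\Omega_\delta.
\end{equation}
For $K\ge4$ the lemma yields
\begin{equation}\label{psibounds}
\|F_K\|_\infty\ll(RK)^{\frac{d-1}2},\qquad\int_{\R^d}|\Psi_K|^4\ll R^{2d-2}K^{-d-2}.
\end{equation}

\subsection{Splitting by the height}
Let $K\ge4$ and $t\in I$. Choose $(q,a)\in\Z^2\setminus\{0\}$ with $q\ge0$ to minimize $q^2R^{-2}+R^2(qt-a)^2$, and call the minimum $A(t)^{-2}$. By Hermite's bound it is at most $2/\sqrt3$. Hence $a$ and $q$ are positive and coprime, and $|qt-a|\le\frac12$. It follows that $a\le2q\tau$ and $\frac12\le A(t)\le R/q\le2K$.

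For powers of two $A\in[\frac12,2K]$ put
\[
E_A:=\{t\in I:A\le A(t)<2A\},\qquad F_{K,A}(x):=\int_{E_A}\Pi_t(x)w(t)\,dt.
\]
Each $q\le R/A$ accounts for a part of $E_A$ of measure at most $2q\tau\cdot\frac2{qRA}=\frac{4\tau}{RA}$. In particular,
\begin{equation}\label{EA}
|E_A|\le4\tau A^{-2}.
\end{equation}

Let $\zeta:=Z-a/q$. Poisson summation modulo $2q$ writes $\theta_t(u)$ as a sum over $\ell\in\Z$ of the terms $(\zeta/i)^{-1/2}e^{-\pi i(u-\ell/(2q))^2/\zeta}$, multiplied by normalized Gauss sums of modulus at most $q^{-1/2}$. Since $|q\zeta|=(RA(t))^{-1}$ and $\operatorname{Im}(-1/\zeta)=q^2A(t)^2$, we get
\begin{equation}\label{theta}
\theta_t(u)\ll(RA)^{1/2}e^{-A^2\|2qu\|^2/2}\qquad(t\in E_A).
\end{equation}

\begin{lemma}\label{pieces}
For $K\ge4$ we have
\begin{gather}
\|F_K\|_2^2\ll R^{d-1}K^{-1},\qquad\|F_{K,A}\|_2^2\ll R^{d-1}A^{-3},\label{L2}\\
\|F_{K,A}\|_\infty\ll R^{d-2}(A/R)^{\frac d2-2},\label{Linf}\\
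\|F_{K,A}\|_{r_0}\ll R^{\frac{d-1}2}\qquad\text{if }A\ge R^{9/10}.\label{major}
\end{gather}
\end{lemma}
\begin{proof}
As $d\ge5$, the equation $|m|^2=n$ has $O((n+1)^{d/2-1})$ solutions in $\Z^d$. Parseval's identity in $x$ and Bessel's inequality in $t$ therefore give
\[
\Big\|\int_E\Pi_t\,w(t)\,dt\Big\|_2^2\ll R^{d-2}\int_E|w|^2\ll R^{d-2}S^2|E|
\]
for $E\subset I$. With \eqref{EA} and $A\le2K$ this proves \eqref{L2}.

Put $Q:=R/A$. By \eqref{theta},
\[
F_{K,A}(x)\ll(RA)^{\frac d2-1}G(x),\qquad G(x):=\sum_{q\le Q}e^{-A^2\|2qx\|^2/2},
\]
and $G\le Q$ gives \eqref{Linf}.

Now let $1\le Q\le R^{1/10}$. Clearly $\int G\ll QA^{-d}$. To bound $\int G^5$, write $(q_1,\dots,q_5)=gv$ with $v\in\N^5$ primitive. This tuple contributes the $d$-th power of
\[
\int_0^1\exp\Big(-\frac{A^2}2\sum_j\|v_ju\|^2\Big)du.
\]
If $|v_ju-\ell_j|<\frac1{2Q}$ for all $j$ with integers $\ell_j$, then $\ell_jv_k=\ell_kv_j$. So $\ell\in\Z v$ and $\sum\|v_ju\|^2\ge|v|^2\|u\|^2$. For all other $u$ the integrand is at most $e^{-A^2/(8Q^2)}$. The integral is thus $O(1/(A|v|))$, and
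\[
\int G^5\ll QA^{-d}\sum_{v\in\N^5}|v|^{-d-1}\ll QA^{-d}.
\]
Since $1\le r_0\le5$, we conclude that
\[
\|F_{K,A}\|_{r_0}\ll(RA)^{\frac d2-1}(QA^{-d})^{1/r_0}=R^{\frac{d-1}2}Q^{-\frac3{2d}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{moment}}\label{sec3}

\subsection{A single subspace}
For a linear map $g$ and a subspace $L$, let $v(g,L)$ be the factor by which $g$ multiplies volumes in $L$.

\begin{lemma}\label{linear}
Uniformly in $\rho\ge1$ and in subspaces $L\subset V\times V$ with $1\le\dim L\le5$,
\[
\int_{[0,1]^4}v(a_\rho u_t,L)^{-8/3}\,dt\ll1.
\]
\end{lemma}
\begin{proof}
The maps $a_\rho u_t$ are symplectic, so $v$ takes the same value on $L$ and on its symplectic complement. We may thus assume that $i:=\dim L\le3$. Define $P_t:L\to V$ by $P_t(y,h):=h+T_ty$, and let $\lambda_1(t)\ge\dots\ge\lambda_i(t)$ be its singular values. For $\xi=(y,h)\in L$ and $t\in[0,1]^4$ we have
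\begin{equation}\label{xi}
|\xi|\ll|y|+|P_t\xi|.
\end{equation}
Hence $|a_\rho u_t\xi|^2\gg\rho^2(|P_t\xi|^2+\rho^{-4}|\xi|^2)$, which gives
\begin{equation}\label{vol}
v(a_\rho u_t,L)\gg\rho^i\prod_{j\le i}(\lambda_j(t)+\rho^{-2}).
\end{equation}
We claim that for $0<\eta_2\le\eta_1$ the measures of the sublevel sets in $[0,1]^4$ satisfy
\begin{align}
|\{\lambda_1\le\eta_1\}|&\ll\eta_1^{i+1},\label{sub1}\\
|\{\lambda_1\le\eta_1,\ \lambda_2\le\eta_2\}|&\ll\eta_1^2\eta_2^2\log(2\eta_1/\eta_2)\qquad\text{if }i=3.\label{sub2}
\end{align}

To prove \eqref{sub1} we first show that $t\mapsto T_t|_U$ has rank at least $i+1$ for every $U\subset V$ of dimension $i$. Note that $T_ty=0$ means $t_1y_1=\dots=t_4y_4$. If some $y\in U$ has no zero coordinate, the kernel has dimension at most one, and it is trivial for $U=V$. Otherwise some coordinate vanishes on all of $U$, and the kernel consists of those $t$ that are supported on such coordinates. There are at most $3-i$ of these. This proves the rank bound. By compactness of the Grassmannian, the $(i+1)$-st singular value of $t\mapsto T_t|_U$ is $\gg1$.

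We may assume that $\eta_1$ is small and that $\lambda_1(t^0)\le\eta_1$ for some $t^0$. By \eqref{xi} we then have $|y|\asymp|\xi|$ on $L$. So the projection $U$ of $L$ to the first factor has dimension $i$, and $\lambda_1(t)\le\eta_1$ implies that $T_{t-t^0}|_U$ has norm $O(\eta_1)$. This gives \eqref{sub1}. For $i=3$ it also shows that the sublevel set has diameter $O(\eta_1)$, which is trivially true if $\eta_1$ is not small.

For \eqref{sub2} we may assume that $\eta_2$ is small and that the set contains a point $t^0$. For each $t$ in the set there is a plane $L_t\subset L$ on which $P_t$ has norm at most $\eta_2$. By \eqref{xi}, $|y|\asymp|\xi|$ on $L_{t^0}$. Fix a maximal $\kappa$-separated subset of the unit circle of $L_{t^0}$, where $\kappa:=\eta_2/\eta_1$. As $L_t\cap L_{t^0}\ne\{0\}$, one of its points $\xi=(y,h)$ satisfies $|P_t\xi|\le2\eta_2$.

Fix such a $\xi$ and order the coordinates so that $|y_1|\ge\dots\ge|y_4|$. Then $|y_2|\gg1$, since $y\in V$. For fixed $t_4$ the condition $|P_t\xi|\le2\eta_2$ confines each of $t_1y_1,t_2y_2,t_3y_3$ to an interval of length $O(\eta_2)$. So $\xi$ accounts for measure
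\[
\ll\eta_1^2\eta_2^2\min(1,\kappa/|y_3|).
\]
If $|y_3|\le b$, then $y$ is within $O(b)$ of one of the six lines in $V$ on which two coordinates vanish. Because $\xi\mapsto y$ is bi-Lipschitz on $L_{t^0}$, this happens for $O(1+b/\kappa)$ of the chosen points. Summing over dyadic $b\ge\kappa$ proves \eqref{sub2}.

Finally we use $\lambda_i+\rho^{-2}\ge\rho^{-2}$ in \eqref{vol} if $i\ge2$, and split the other factors dyadically. By \eqref{sub1} and \eqref{sub2}, the integral for $i=1,2,3$ is at most a constant times
\[
\rho^{-8/3}\rho^{4/3},\qquad\rho^{-16/3}\rho^{16/3},\qquad\rho^{-8}\rho^{16/3}\rho^{8/3},
\]
respectively. Each of these is at most $1$.
\end{proof}

\subsection{Passing to lattices}
We now follow \cite[Section 5]{EMM}. For subspaces $L,L'$ spanned by vectors of $\Lambda$, and with $\covol(L)$ the covolume of $\Lambda\cap L$, one has \cite[Lemma 5.6]{EMM}
\begin{equation}\label{submod}
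\covol(L\cap L')\covol(L+L')\le\covol(L)\covol(L').
\end{equation}
Put $\beta:=\frac83$, fix $\rho_0\ge2$, and write $g_t:=a_{\rho_0}u_t$. Choose $C_1=C_1(\rho_0)\ge1$ with $C_1^{-1}\le v(g_t,L)\le C_1$ for all $L$ and all $t\in[0,1]^4$.

Let $1\le i\le5$ and let $L$ attain $\hgt_i(\Lambda)$. If $g_tL$ attains $\hgt_i(g_t\Lambda)$ for all $t$, we apply Lemma \ref{linear}. Otherwise there is $L'\ne L$ of dimension $i$ with $\covol(L')\le C_1^2\covol(L)$. Then \eqref{submod} gives $\hgt_i(\Lambda)^2\le C_1^2\hgt_{i-j}(\Lambda)\hgt_{i+j}(\Lambda)$ for some $j\ge1$. In both cases
\[
\int_{[0,1]^4}\hgt_i(g_t\Lambda)^\beta dt\ll\hgt_i(\Lambda)^\beta+C_1^{2\beta}\max_{1\le j\le\min(i,6-i)}\big(\hgt_{i-j}(\Lambda)\hgt_{i+j}(\Lambda)\big)^{\beta/2},
\]
with an absolute implied constant.

Set $\eta:=C_1^{-2\beta}$ and $\CH:=\sum_{i=0}^6\eta^{i(6-i)}\hgt_i^\beta$. As $\eta^{i(6-i)}(\hgt_{i-j}\hgt_{i+j})^{\beta/2}\le\eta^{j^2}\CH$, we obtain
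\[
\int_{[0,1]^4}\CH(g_t\Lambda)\,dt\le C_2\CH(\Lambda),
\]
where $C_2$ does not depend on $\rho_0$. We iterate this $n$ times. The product $g_{t^{(n)}}\cdots g_{t^{(1)}}$ equals $a_{\rho_0^n}u_t$ with $t=\sum_k\rho_0^{2-2k}t^{(k)}$. For fixed $t^{(2)},\dots,t^{(n)}$, this $t$ covers $[\frac12,1]^4$. Hence
\[
\int_{[1/2,1]^4}\hgt(a_{\rho_0^n}u_t\Lambda)^\beta dt\ll_{\rho_0}C_2^n\hgt(\Lambda)^\beta.
\]
Choose $\rho_0$ with $C_2\le\rho_0^\e$. Bounded group elements change $\hgt$ by bounded factors. We may therefore translate the cube and replace $\rho_0^n$ by any $\rho\in[\rho_0^n,\rho_0^{n+1})$. This proves Theorem \ref{moment}.\qed

\section{Correlations of Four Theta Functions}\label{sec4}
In this section $\tau=S^{-1}$ is fixed and $R=SK$ is any real number with $K\ge1$. Let $\E$ denote the average over $t\in J:=I\times I\times(-I)\times(-I)$. We use the following standard consequence of Minkowski's second theorem. For a lattice $\Lambda$ of rank at most six with successive minima $\mu_j$,
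\begin{equation}\label{mink}
\sum_{\xi\in\Lambda}e^{-\pi|\xi|^2/2}\asymp\prod_j\max(1,\mu_j^{-1})\asymp\hgt(\Lambda).
\end{equation}

\subsection{Transformation of the ternary theta series}
Let $\Gamma:=V\cap\Z^4$, which has covolume $2$, and let $\Gamma^*\subset V$ be its dual. We write $T=T_t$, $Z_j:=t_j+iR^{-2}$, and $M[y]:=y\cdot My$. Define
\begin{align*}
\Theta(t)&:=\int_0^1\prod_{j=1}^4\theta_{t_j}(u)\,du=\sum_{n\in\Gamma}e^{\pi i(T+iR^{-2})[n]},\\
\Theta_0(t)&:=\int_\R\prod_{j=1}^4(Z_j/i)^{-1/2}e^{-\pi iu^2/Z_j}\,du=\frac12\int_Ve^{\pi i(T+iR^{-2})[y]}\,dy.
\end{align*}
The last equality is the convolution theorem. Put
\[
B:=|\Theta_0|,\qquad Y:=(R^{-2}+R^2T^2)^{-1},\qquad H:=\sum_{h\in\Gamma^*}e^{-\pi Y[h]/2}.
\]
Then $Y=\operatorname{Im}(-(T+iR^{-2})^{-1})$ and $(\det Y)^{1/2}=4R^{-3}B^2$. Poisson summation on $\Gamma$ gives
\begin{equation}\label{poisson}
|\Theta-\Theta_0|\le B(H-1).
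\end{equation}

Next let $\Lambda_R(t):=a_Ru_t(\Gamma\times\Gamma^*)$ and $N=N_R(t):=\sum_{\xi\in\Lambda_R(t)}e^{-\pi|\xi|^2/2}$. We have
\begin{equation}\label{weyl}
|\Theta|^2\ll R^3N\ll B^2H^2.
\end{equation}
For the first bound, apply Poisson summation to the inner sum in
\[
|\Theta|^2=\sum_{y\in\Gamma}e^{-\frac{\pi|y|^2}{2R^2}}\sum_{n\in\Gamma}e^{-\frac{2\pi|n+y/2|^2}{R^2}}e\big(Ty\cdot(n+\tfrac y2)\big).
\]
For the second, complete the square,
\begin{equation}\label{square}
R^{-2}|y|^2+R^2|Ty+h|^2=Y^{-1}[y-y_h]+Y[h]\qquad(y_h:=-R^2YTh),
\end{equation}
and apply Poisson summation in $y$.

The sizes of $B$ and $Y$ are governed by
\[
s:=(t_1^{-1},\dots,t_4^{-1}),\qquad\sigma:=s_1+\dots+s_4,\qquad\omega:=|\sigma|+K^{-2}.
\]

\begin{lemma}\label{BY}
For $t\in J$ and $h\in V$ we have
\[
B\asymp S^2\omega^{-1/2},\qquad Y[h]^{1/2}\gg K^{-1}\big(|h|+\omega^{-1}|s\cdot h|\big).
\]
\end{lemma}
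\begin{proof}
We have $B\asymp S^2|\sum Z_j^{-1}|^{-1/2}$. Since $Z_j^{-1}=s_j+O(K^{-2})$ and $-\operatorname{Im}Z_j^{-1}\asymp K^{-2}$, the first claim follows.

Let $b:=Y[h]^{1/2}$ and $y:=y_h$. By \eqref{square}, $|y|\le bR$ and $|Ty+h|\le b/R$. Thus $|h|\ll bK$, and $t_jy_j=z-h_j+O(b/R)$ for some $z=O(bK)$ independent of $j$. Multiplying by $s_j$ and summing gives $s\cdot h=\sigma z+O(b/K)\ll bK\omega$.
\end{proof}

Let $\mu_1\le\mu_2\le\mu_3$ be the successive minima of $\Gamma^*$ for the norm $Y[\,\cdot\,]^{1/2}$, and put $W_\nu:=\sum_{h\in\Gamma^*\setminus\{0\}}Y[h]^{-\nu/2}$.

\begin{lemma}\label{avg}
For fixed $\nu>4$ and measurable $E\subset I$ we have
\begin{align}
\E[B^\nu\one_{t_1\in E}]&\ll S|E|\,R^{2\nu-1}K^{-\nu-1},\label{B1}\\
\E[B^\nu W_\nu\one_{t_1\in E}]&\ll S|E|\,R^{2\nu-2}K^{-2}.\label{B2}
\end{align}
Moreover, for fixed $C\ge1$,
\begin{equation}\label{B3}
\E\big[N^{8/3}\one_{C^{-1}\le\mu_2\le C}\big]\ll_C1.
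\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{BY}, $B^\nu\ll M_0(s)$ and $B^\nu Y[h]^{-\nu/2}\ll M_h(s)$ for $h\ne0$, where
\[
M_0(s):=S^{2\nu}\omega^{-\nu/2},\qquad M_h(s):=M_0(s)K^\nu\big(|h|+\omega^{-1}|s\cdot h|\big)^{-\nu}.
\]
Each of these functions $M$ changes by a bounded factor if $s$ is multiplied by a number in $[\frac12,2]$. Write $s=s_1(1,v)$, so that $\frac12\le|v_j|\le2$. Then
\[
\E[M\one_{t_1\in E}]\ll S|E|\int M(S(1,v))\,dv\ll S|E|\cdot S^{-4}\int_{|s|\ll S}M(s)\,ds.
\]
Now \eqref{B1} follows from $\int\omega^{-\nu/2}d\sigma\ll K^{\nu-2}$.

For $M_h$ we use the orthonormal coordinates $\sigma/2$, $s\cdot h/|h|$, and two further ones of size $O(S)$. Integrating over all but the first gives
\begin{equation}\label{Mh}
S^{-4}\int_{|s|\ll S}M_h(s)\,ds\ll S^{2\nu-2}K^\nu|h|^{-\nu}\int_\R\omega^{1-\nu/2}\,d\sigma.
\end{equation}
The last integral is $O(K^{\nu-4})$, and summing over $h$ proves \eqref{B2}.

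For \eqref{B3} take $\nu=\frac{16}3$. On the set in question $H\ll\mu_1^{-1}$ by \eqref{mink}. So \eqref{weyl} gives $N^{8/3}\ll R^{-8}M_h(s)$ for a vector $h$ attaining $\mu_1$. By Lemma \ref{BY} there is also $h'\in\Gamma^*\setminus\R h$ with $|h'|\ll K$ and $|s\cdot h'|\ll K\omega$. The distance from $h'$ to $\R h$ is $\gg|h|^{-1}$. For fixed $\sigma$ and $s\cdot h$, the two further coordinates thus lie in a union of $O(K^3)$ strips of width $O(K\omega|h|)$.

We may therefore insert the factor $\min(1,X\omega)$, with $X:=K^4|h|/S$, into the last integral in \eqref{Mh}. Since $\int\omega^{-5/3}\min(1,X\omega)\,d\sigma\ll X^{2/3}$, the left side of \eqref{B3} is
\[
\ll R^{-8}S^{26/3}K^{16/3}\sum_{h\ne0}|h|^{-16/3}\Big(\frac{K^4|h|}S\Big)^{2/3}=\sum_{h\ne0}|h|^{-14/3}\ll1.\qedhere
\]
\end{proof}

\subsection{The exceptional set}
Lemma \ref{BY} gives $\mu_1\gg K^{-1}$. We can thus fix an absolute constant $c_0\in(0,1)$ such that
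\[
\CB=\CB_R:=\{t\in J:\mu_2<c_0\}
\]
is empty whenever $K\le2$.

\begin{lemma}\label{bad}
We have $\E[|\Theta|^{16/3}\one_\CB]\ll R^8K^\e$.
\end{lemma}
\begin{proof}
By \eqref{weyl} it suffices to show that $\E[N_R^{8/3}\one_{\CB_R}]\ll K^\e$. The formula $Y^{-1}[y]=R^{-2}|y|^2+R^2|Ty|^2$ shows that the $\mu_j$ change by bounded factors if $R$ is halved, or if $t$ is moved by $O(R^{-2})$.

Consider the $O(\log2K)$ scales $\rho=2^{-j}R\ge S$ with $j\ge0$. To $t\in\CB_R$ attach the least such $\rho$ with $t\in\CB_\rho$. Then $\rho>2S$ and $t\notin\CB_{\rho/2}$. Hence $\mu_2\asymp1$ at the scale $\rho$.

Fix $\rho>2S$ and divide $J$ into equal cubes of side between $\frac12\rho^{-2}$ and $\rho^{-2}$. Let $\mathcal C$ be a cube containing a point with attached scale $\rho$, and let $t^0$ be its lowest corner. Then $\mu_2\asymp1$ at the scale $\rho$ on all of $\mathcal C$, and
\[
\Lambda_R(t^0+\rho^{-2}t')=a_{R/\rho}u_{t'}\Lambda_\rho(t^0).
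\]
Theorem \ref{moment} and \eqref{mink} give
\[
\int_{\mathcal C}N_R^{8/3}\ll K^\e|\mathcal C|N_\rho(t^0)^{8/3}\ll K^\e\int_{\mathcal C}N_\rho^{8/3}.
\]
We sum over these cubes using \eqref{B3} at the scale $\rho$, and then sum over $\rho$.
\end{proof}

\section{The Circle Method for the Dirichlet Kernel}\label{sec5}

\subsection{The critical exponent}
Let $4\le K\le R$. Outside $\CB$ we have $H^d-1\ll W_d$. Indeed, if $\mu_1\ge1$, then $H\ll1$ and $H-1\ll W_d$. If $\mu_1<1$, then $H\ll\mu_1^{-1}$ by \eqref{mink}. On $\CB$ we have $W_d\ge1$. With \eqref{poisson} we conclude that
\begin{equation}\label{diff}
\Theta^d-\Theta_0^d\ll B^dW_d+|\Theta|^d\one_\CB\qquad\text{on }J.
\end{equation}

The integration over $x$ factors into $d$ equal integrals, so
\[
\int_{\T^d}|F_K|^4-\int_{\R^d}|\Psi_K|^4=\int_J\big(\Theta(t)^d-\Theta_0(t)^d\big)\prod_{j=1}^4w(t_j)\,dt.
\]
From \eqref{psibounds}, \eqref{B2}, and \eqref{diff} we obtain
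\begin{equation}\label{four1}
\|F_K\|_4^4\ll R^{2d-2}K^{-2}+\E[|\Theta|^d\one_\CB].
\end{equation}
Similarly $\|F_{K,A}\|_4^4\ll\E[|\Theta|^d\one_{J_A}]$, where $J_A:=E_A^2\times(-E_A)^2$. So \eqref{EA}, \eqref{B1}, \eqref{B2}, and \eqref{diff} give
\begin{equation}\label{four2}
\|F_{K,A}\|_4^4\ll A^{-2}\big(R^{2d-1}K^{-d-1}+R^{2d-2}K^{-2}\big)+\E[|\Theta|^d\one_{\CB\cap J_A}].
\end{equation}

\begin{lemma}\label{crit}
We have $\|F_K\|_{r_0}\ll R^{\frac{d-1}2}K^\e$. If $K^4>R$, then each $F_{K,A}$ satisfies the same bound.
\end{lemma}
\begin{proof}
There are $O(\log K)$ values of $A$, so the bound for all $F_{K,A}$ implies the one for $F_K$.

\textit{The case $d\ge6$.} Here $2<r_0\le4$, and H\"older's inequality reads
\begin{equation}\label{holder}
\|F\|_{r_0}^{r_0}\le\big(\|F\|_2^2\big)^{\frac{d-6}{d-3}}\big(\|F\|_4^4\big)^{\frac3{d-3}}.
\end{equation}
By \eqref{theta} and $\|\theta_t\|_2^2\ll R$ we have $\Theta\ll R^2A$ on $J_A$, and $\Theta\ll R^2K$ on $J$.

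Suppose that $K^{d+1}\ge R$. Then \eqref{four2}, Lemma \ref{bad}, and $A\le2R$ give
\[
\|F_{K,A}\|_4^4\ll R^{2d-2}+R^{2d-\frac83}A^{d-\frac{16}3}K^\e\ll R^{2d-2}A^{d-6}K^\e.
\]
We insert this and \eqref{L2} into \eqref{holder}. The powers of $A$ cancel, and the claim follows.

If $K^{d+1}<R$, then \eqref{four1} and Lemma \ref{bad} give
\[
\|F_K\|_4^4\ll R^{2d-2}\big(1+K^{d-\frac{16}3}R^{-\frac23}\big)K^\e\ll R^{2d-2}K^{\frac{d-6}3+\e}.
\]
This time the powers of $K$ cancel in \eqref{holder}, apart from $K^\e$.

\textit{The case $d=5$.} Here $r_0=5$, and we use $\|F\|_5^5\le\|F\|_\infty\|F\|_4^4$. If $K^4\le R$, then \eqref{four1}, Lemma \ref{bad}, and H\"older's inequality give
\[
\|F_K\|_4^4\ll R^8K^{-2}+R^{15/2}K^\e\ll R^8K^{\e-2},
\]
while $\|F_K\|_\infty\ll R^2K^2$ by \eqref{psibounds}.

If $K^4>R$, we use \eqref{four2}. As $\E[\one_{J_A}]\ll A^{-8}$ by \eqref{EA}, we get
\[
\|F_{K,A}\|_4^4\ll R^{15/2}A^{-2}+(R^8K^\e)^{15/16}(A^{-8})^{1/16}\ll R^{15/2}A^{-1/2}K^\e,
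\]
while $\|F_{K,A}\|_\infty\ll R^{5/2}A^{1/2}$ by \eqref{Linf}. In both cases the fifth moment is $O(R^{10}K^\e)$.
\end{proof}

\subsection{Proof of Theorem \ref{kernel}}
We sum the pieces in \eqref{split}. For $r=r_0$ the claim is immediate from Lemma \ref{crit}. For $2\le r<r_0$, interpolation with \eqref{L2} gives $\|F_K\|_r\ll R^{(d-1)/2}K^{-\eta}$ for some $\eta=\eta(d,r)>0$, which is summable. The range $r<2$ follows.

Let $r>r_0$. Interpolating $R^{(d-1)/2}$ at $r_0$ with $R^{d-2}$ at $\infty$ gives exactly $R^{d-2-d/r}$. We keep $F_K$ whole if $K\le R^{9/10}$, and split it into the $F_{K,A}$ otherwise. By \eqref{Linf}, the $O(\log^2R)$ pieces with $K\le R^{9/10}$ or $A\le R^{9/10}$ are $O(R^{d-2-1/20})$ in $L^\infty$. This saving absorbs the logarithms and the factor $K^\e$ in Lemma \ref{crit}. For the other pieces, \eqref{Linf} and \eqref{major} give
\[
\|F_{K,A}\|_r\ll R^{d-2-\frac dr}(A/R)^\eta
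\]
with some $\eta>0$. For each $A$ there are $O(\log(4R/A))$ values of $K\in[A/2,R]$, so the sum is $O(R^{d-2-d/r})$. This completes the upper bounds.

For the lower bounds let $U$ be open and nonempty. Choose a point $\ell/q\in U$ with $\ell\in\Z^d$ and $q$ odd, and put $t=2/q$. By Poisson summation modulo $q$,
\[
|\Pi_t(\ell/q+y)|=q^{-d/2}R^de^{-\pi R^2|y|^2}+o(1)\qquad(|y|\le R^{-1},\ R\to\infty).
\]
Hence $\|\Pi_t\|_{L^r(U)}\gg R^{d-d/r}$. On the other hand,
\[
\Pi_t=-\pi iZ\int_0^\infty D_{\sqrt u}\,e^{\pi iZu}\,du.
\]
If $d-2-\frac dr>0$, Minkowski's inequality now rules out $\|D_R\|_{L^r(U)}=o(R^{d-2-d/r})$.

Next choose a closed ball $U'\subset U$ inside $(-\frac12,\frac12)^d\setminus\{0\}$, and a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$. For $x\in U'$, Poisson summation shows that $\int D_\rho(x)e(-\rho|x|)\psi(\rho/R)\,d\rho$ equals
\[
\sum_{k\in\Z^d}\int\Big(\frac\rho{|x+k|}\Big)^{d/2}J_{d/2}(2\pi\rho|x+k|)\,e(-\rho|x|)\psi(\rho/R)\,d\rho.
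\]
We insert the asymptotic expansion of the Bessel function $J_{d/2}$. For $k\ne0$ we have $|x+k|-|x|\gg|k|$, so these terms are negligible by repeated integration by parts. The term $k=0$ has modulus $\asymp R^{(d+1)/2}$. Thus $\int_R^{2R}\|D_\rho\|_{L^1(U)}d\rho\gg R^{(d+1)/2}$, which rules out $\|D_R\|_{L^r(U)}=o(R^{(d-1)/2})$.\qed

\subsection{Proof of Theorem \ref{main}}
Let $r$ be conjugate to $p$. Then $\alpha_p=\max(\frac{d-1}2,d-2-\frac dr)$, and $p=p_0$ corresponds to $r=r_0$. Fix a smooth $\varphi$ that is supported in $|y|\le1$ and equals $1$ for $|y|\le\frac12$. Put $\Phi_R(x):=\sum_m\varphi(m/R)e(m\cdot x)$. On $\Omega_\delta$ this kernel and all its derivatives are $O_M(R^{-M})$ for every $M$. The Jackson and Bernstein inequalities state that
\begin{equation}\label{JB}
\|f-f*\Phi_R\|_p\ll R^{-\alpha}\|f\|_{p,\alpha},\qquad\|g*\Phi_R\|_{p,\alpha}\ll R^\alpha\|g\|_p.
\end{equation}

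Let $f\in L_p^\alpha$ and $f_R:=f-f*\Phi_R$. Trigonometric polynomials are dense in $L_p^\alpha$, so \eqref{JB} implies $\|f_R\|_p=o(R^{-\alpha})$. Suppose that $f$ vanishes within distance $2\delta$ of $x$. Then $f*\Phi_R$ and $f_R$ are $O(R^{-M})$ within distance $\delta$ of $x$. Since $f*D_R=f*\Phi_R+f_R*D_R$, we get
\[
|f*D_R(x)|\le\|D_R\|_{L^r(\Omega_\delta)}\|f_R\|_p+O(R^{d-M}),
\]
uniformly in such $x$. By Theorem \ref{kernel} this tends to zero under the stated conditions.

Conversely, let $\delta=\frac1{10}$, and suppose that $\sup_R|f*D_R(0)|<\infty$ for every $f\in L_p^\alpha$ supported in $\Omega_\delta$. By the uniform boundedness principle, $|f*D_R(0)|\ll\|f\|_{p,\alpha}$ for these $f$. Take a smooth $\chi$ that is supported in $\Omega_\delta$ and equals $1$ on $\Omega_{2\delta}$. For $g$ supported in $\Omega_{3\delta}$ with $\|g\|_p\le1$, put $f:=\chi\cdot(g*\Phi_{2R})$.

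The difference $f-g*\Phi_{2R}$ and its derivatives are $O(R^{-M})$. Hence $f*D_R(0)=g*D_R(0)+O(1)$, and $\|f\|_{p,\alpha}\ll R^\alpha$ by \eqref{JB}. By duality $\|D_R\|_{L^r(\Omega_{3\delta})}\ll R^\alpha$. The last part of Theorem \ref{kernel} now forces $\alpha\ge\alpha_p$.\qed

\section{Remaining Questions}\label{sec6}
\begin{enumerate}
\item Is $\|D_R\|_{L^{r_0}(\Omega_\delta)}=O(R^{(d-1)/2})$? By the proof of Theorem \ref{main}, this would give localization in the one undecided case.
\item Does Theorem \ref{kernel} hold for $d=4$ up to a factor $R^\e$? There $r_0=8$, and our fourth moment estimates do not reach this exponent. For $d=2,3$ already the case $p=1$ involves $\sum_{|m|\le R}(-1)^{|m|^2}$, a twisted form of the circle and sphere problems.
\end{enumerate}

\end{document}
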